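\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dmu}{\mathrm{d}\mu_b}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Viscosity creates cusps in a mechanical model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Viscosity enters incompressible models of tumor growth in two ways. It can act in the whole space, as in the Brinkman model of Perthame and Vauchelet. It can also act only between tumor cells, and then the surface of the tumor is stress free. In the plane, the two models obey the same equations inside the tumor.

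We prove that their free boundaries behave in opposite ways. With a stress-free surface and an affine growth law, for every positive viscosity, there are arbitrarily small smooth perturbations of a growing disc which form cusps in finite time. The curvature and the pressure blow up at explicit rates. When the bulk viscosity is positive, these solutions are stiff pressure limits of the cell density model up to the singular time. With viscosity in the whole space, every $C^{1,\gamma}$ tumor remains $C^{1,\gamma}$ for all times, in every dimension.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35R35; 35B44; 35Q92; 76D07; 92C10.

\section{The cell model with a viscous stress and a free surface}

We consider a tumor which fills a bounded domain $\Omega_k(t)\subset\R^d$, $d\ge2$, and moves as a viscous fluid with friction on the surrounding matrix. In $\Omega_k(t)$, the cell density $n_k$, the pressure $p_k$ and the velocity $u_k$ satisfy
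\begin{equation}\label{comp}
\p_tn_k+\dv(n_ku_k)=n_kG(p_k),\qquad p_k=\frac{k}{k-1}n_k^{k-1},\qquad -\dv\Sigma(u_k,p_k)+u_k=0 .
\end{equation}
The stress is Newtonian, with shear viscosity $\nu>0$ and bulk viscosity $\xi\ge0$,
\[
\Sigma(u,p)=2\nu D^\circ u+(\xi\dv u-p)I,\qquad D^\circ u=\tfrac12(\nabla u+\nabla u^T)-\tfrac1d(\dv u)I .
\]
The boundary, with outer normal $\nn$ and normal velocity $V_\nn$, moves with the cells and carries no force,
\begin{equation}\label{compbc}
\Sigma(u_k,p_k)\nn=0,\qquad V_\nn=u_k\cdot\nn\qquad\text{on }\p\Omega_k(t).
\end{equation}
Growth slows down linearly with the pressure and stops at the homeostatic pressure $P_M$,
\begin{equation}\label{G}
G(p)=\alpha(P_M-p),\qquad \alpha>0,\quad P_M>0 .
\end{equation}
The pressure solves $\p_tp_k+u_k\cdot\nabla p_k=(k-1)p_k(G(p_k)-\dv u_k)$. As long as it stays positive, the stiff limit $k\to\infty$ is therefore formally
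\begin{equation}\label{FS}
\begin{cases}
-\dv\Sigma(u,p)+u=0,\qquad \dv u=G(p)&\text{in }\Omega(t),\\[2pt]
\Sigma(u,p)\nn=0,\qquad V_\nn=u\cdot\nn&\text{on }\p\Omega(t).
\end{cases}
\end{equation}
The description of a tissue as a viscous fluid regulated by its pressure goes back to \cite{Ranft}. For related Stokes models with a free surface, local existence is proved in \cite{Friedman} in the presence of surface tension, and analytical and numerical studies can be found in \cite{KV}.

In order to derive such incompressible models, Perthame and Vauchelet \cite{PV} replaced the viscous stress by a Laplacian acting in the whole space. Then $u=-\nabla W$, and they obtained in the limit
\begin{equation}\label{PV}
-\nu\Delta W+W=p=H(W)\mathbf 1_{\Omega(t)}\quad\text{in }\R^d,\qquad \Omega(t)=Y_t(\Omega^0),\qquad 0\le W\le P_M ,
\end{equation}
where $H=(I-\nu G)^{-1}$ and $Y_t$ is the flow of $-\nabla W$. Their result has been extended to uniform convergence \cite{KT} and to two species \cite{DPSV}. As $\nu\to0$, one recovers the Hele-Shaw model of \cite{PQV}, see \cite{DJK}. When $d=2$ and $\xi=0$ we have $\dv(2\nu D^\circ u)=\nu\Delta u$, so that \eqref{FS} and \eqref{PV} give the same equations inside the tumor. The only difference is that in \eqref{PV} the empty region is viscous too.

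Our purpose is to show that this difference decides whether the free boundary stays regular. The mechanism is as follows. Friction resists the expansion of the tumor and puts its rim under tangential compression. On a stress-free surface, this compression concentrates in the troughs of a ripple, where it slows growth, and it is relieved on the crests. Hence the ripple deepens. This is a viscous analogue of the instability of stressed solids \cite{AT}. Linear stability of fronts in viscous tissues is studied in \cite{WS}, and the simulations in \cite{BDGE} show fingers when the invading tissue is the more viscous one. We prove that the instability does not saturate. Classical solutions are defined in Section~\ref{sec:classical}; they exist for a short time and are unique. We denote by $\DD$ the unit disc of $\C=\R^2$.

\begin{theorem}[Formation of cusps]\label{th:cusp}
Let $d=2$, $\nu,\alpha,P_M,R_0>0$ and $\xi\ge0$. There are $N_0$ and $C$ such that the following holds for all integers $N\ge N_0$ and all $\varepsilon\in[e^{-N^{1/4}},\frac12]$. The classical solution of \eqref{FS} with
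\[
\Omega^0=f^0(\DD),\qquad f^0(\zeta)=R_0\Big(\zeta+\frac{\varepsilon}{N+1}\zeta^{N+1}\Big),
\]
has a finite maximal time of existence $T$, and
\begin{equation}\label{time}
\Big|\frac{G(0)}{1+\alpha\xi}\,T-|\log\varepsilon|\Big|\le C\log(2+|\log\varepsilon|).
\end{equation}
As $t\to T$, the analytic curve $\p\Omega(t)$ converges to a Jordan curve which is analytic except at $N$ ordinary cusps (of type $y^2=x^3$) pointing into the tumor. At the boundary points $z(t)$ on the rays $\arg z=(2j+1)\pi/N$, the curvature is equivalent to $-c\,(T-t)^{-2}$ for some $c>0$, and
\begin{equation}\label{prate}
\lim_{t\to T}\,(T-t)\,p(z(t),t)=\frac{2\nu}{1+\alpha(\nu+\xi)} .
\end{equation}
Moreover, $p(\cdot,0)<P_M$ if $\varepsilon$ is small enough, and $p>0$ in $\overline{\Omega(t)}$ for all $t<T$ if $\xi>0$.
\end{theorem}

For $\varepsilon=e^{-N^{1/4}}$, the initial domains converge to the disc of radius $R_0$ in $C^m$ for every $m$. Thus every growing disc, although it is a global solution, is a $C^\infty$ limit of tumors which break down. No nutrient and no external force are involved, and $\nu$ may be as small as one wishes. In the Hele-Shaw model, by comparison, singular points come from collisions and from the closing of holes \cite{CKM}, and instabilities are obtained by adding a nutrient, see \cite{FZZ} and the references therein.

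The second result justifies the limit leading to \eqref{FS}.

\begin{theorem}[Incompressible limit]\label{th:limit}
Let $d\ge2$ and $\xi>0$. Consider a classical solution of \eqref{FS} on $[0,T']$, with flow $X$, such that $p>0$ in $\overline{\Omega(t)}$ for all $t\le T'$. For $k$ large, the system \eqref{comp}--\eqref{compbc} with initial domain $\Omega^0$ and initial pressure $p(\cdot,0)$ has a classical solution on $[0,T']$, and its flow $X_k$ satisfies
\[
\sup_{t\le T'}\Big(\|X_k-X\|_{C^{2,\gamma}(\overline{\Omega^0})}+\|p_k\circ X_k-p\circ X\|_{C^{1,\gamma}(\overline{\Omega^0})}\Big)\le\frac{C}{k}.
\]
\end{theorem}

This applies to the solutions of Theorem~\ref{th:cusp} for every $T'<T$. Consequently the bound $p_k\le P_M$, on which the analysis of \cite{PV} rests, is false for \eqref{comp}--\eqref{compbc}, and no other bound uniform in $k$ can replace it on $[0,T)$. The last result shows that nothing of this kind happens in \eqref{PV}.

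\begin{theorem}[Global regularity with a viscous exterior]\label{th:reg}
Let $d\ge2$, $0<\gamma<1$, and let $G\in C^1(\R)$ satisfy $G'\le-\alpha<0$ and $G(P_M)=0$. Consider any solution of \eqref{PV} such that $\Omega^0$ is bounded and of class $C^{1,\gamma}$. Then, for all $t\ge0$, $\Omega(t)$ is of class $C^{1,\gamma}$, the map $Y_t$ is bi-Lipschitz on $\R^d$ and $C^{1,\gamma}$ on $\overline{\Omega^0}$, and $\|D^2W(t)\|_{L^\infty}\le Ce^{Ct}$.
\end{theorem}

To our knowledge, Theorem~\ref{th:cusp} is the first proof that a nearly round tumor can become singular in finite time in a mechanical model of this family. Its closest antecedent is due to Howison and Richardson \cite{HR}, who found explicit polynomial conformal maps forming cusps in Stokes flow with suction. Their structure is explained by the conserved moments of \cite{CHK}, which the quantity $\mu$ below imitates. The limiting profile in our proof is the cycloid, known for stressed elastic surfaces \cite{CG}. These exact solutions do not survive friction, and here friction cannot be discarded, because it is the only source of stress. The splash singularities of \cite{CCFGG,CS} are of another nature, since there a regular boundary touches itself. Theorem~\ref{th:reg} is in the line of the regularity theory for vortex and aggregation patches \cite{Chemin,BC,BGLV,CMOV}, and Theorem~\ref{th:limit} follows the scheme of Tikhonov's theorem \cite{Tik}.

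The main idea for Theorem~\ref{th:cusp} is to write Brinkman's equation in conformal variables without ever dividing by the derivative of the conformal map. The evolution then remains regular when a zero of this derivative crosses the unit circle, and it can be followed beyond the cusp. This is done in Section~\ref{sec:cusp}. Theorems~\ref{th:limit} and~\ref{th:reg} are proved in Sections~\ref{sec:limit} and~\ref{sec:reg}. In Section~\ref{sec:tw} we compare the two models on traveling waves, and we end with some open questions.

\section{Proof of the formation of cusps}\label{sec:cusp}

After defining classical solutions, we put the problem in complex form and compute the radial solutions. Then we determine the velocity of a disc with $N$ ripples, solve the resulting evolution equation, and read off the singularity.

\subsection{Classical solutions}\label{sec:classical}

In this subsection $d\ge2$. Fix $\gamma\in(0,1)$ and a bounded domain $\Omega^0$ of class $C^{2,\gamma}$. Let $\cX$ be the open subset of $C^{2,\gamma}(\overline{\Omega^0};\R^d)$ made of injective maps with positive Jacobian. A \emph{classical solution} of \eqref{FS} is a $C^1$ curve $X(t)\in\cX$ with $X(0)=\mathrm{id}$ and $\dot X=u\circ X$, where $(u,p)\in C^{2,\gamma}\times C^{1,\gamma}$ solves the equations and the stress condition of \eqref{FS} in $\Omega(t)=X(t)(\Omega^0)$. The definition for \eqref{comp}--\eqref{compbc} is the same, with $p_k\circ X_k$ positive and $C^1$ in time with values in $C^{1,\gamma}(\overline{\Omega^0})$.

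\begin{lemma}\label{lem:lame}
Let $\Omega$ be bounded and of class $C^{2,\gamma}$, and let $\chi,q\in C^{1,\gamma}(\overline\Omega;\C)$ with $\re\chi>0$ on $\overline\Omega$. There is a unique $v\in C^{2,\gamma}(\overline\Omega;\C^d)$ such that
\begin{equation}\label{lame}
-\dv S+v=0\ \text{ in }\Omega,\qquad S\nn=0\ \text{ on }\p\Omega,\qquad S=2\nu D^\circ v+(\chi\dv v-q)I .
\end{equation}
For constant $\chi$ and $\Omega=X(\Omega^0)$, the bounded operator $q\circ X\mapsto v\circ X$ depends smoothly on $X\in\cX$. Problem \eqref{FS} has a unique maximal classical solution.
\end{lemma}

\begin{proof}
By Korn's inequality, the real part of the form $\int 2\nu D^\circ v:D^\circ\bar\varphi+\chi\dv v\,\dv\bar\varphi+v\cdot\bar\varphi$ is coercive on $H^1(\Omega)$. This gives unique weak solvability, as well as ellipticity and the complementing condition. By the Schauder theory of \cite{ADN}, the boundary value operator is an isomorphism from $C^{2,\gamma}(\overline\Omega)$ onto $C^\gamma(\overline\Omega)\times C^{1,\gamma}(\p\Omega)$. Pulled back to $\Omega^0$, with the traction written on the vector $\operatorname{cof}(\nabla X)\nn$, its coefficients are rational in $\nabla X$ and affine in $D^2X$. Hence it depends smoothly on $X$, and so does its inverse. Since $p=P_M-\dv u/\alpha$, the velocity in \eqref{FS} corresponds to $\chi=\xi+1/\alpha$ and $q=P_M$. Thus \eqref{FS} is an ordinary differential equation in $\cX$ with a smooth right-hand side.
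\end{proof}

\subsection{Complex formulation and radial solutions}

From now on $d=2$. The change of unknown and of parameter
\begin{equation}\label{reduce}
\tilde p=p-\xi\dv u=(1+\alpha\xi)p-\alpha\xi P_M,\qquad\tilde\alpha=\frac{\alpha}{1+\alpha\xi},
\end{equation}
gives $\dv u=\tilde\alpha(P_M-\tilde p)$ and removes the bulk viscosity. We therefore assume $\xi=0$ until the last lines of this section. We write $P=P_M$ and set
\[
\beta=\frac1{1+\nu\alpha},\qquad\kappa^2=\alpha\beta=\frac{1-\beta}{\nu}.
\]
Constants, including those in $O(\cdot)$, depend only on $\nu,\alpha,P,R_0$.

We view $u$ as a complex number, we write $\p=\p_z$, $\bp=\p_{\bar z}$, and we define $F=2\nu\p u-p+P$. Because $\dv u=2\re\p u$, the relation $\dv u=G(p)$ means $p=P-\beta\re F$. The interior equations of \eqref{FS} are thus equivalent to
\begin{equation}\label{cplx}
2\bp F=u,\qquad 2\nu\p u=F-\beta\re F,\qquad p=P-\beta\re F .
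\end{equation}
The traction is $2\nu\bp u\,\bar\nn-p\nn$. It vanishes if and only if $2\nu\bp u\,d\bar z=-p\,dz$ along the boundary, that is,
\begin{equation}\label{cplxbc}
2\nu\,du=(F-P)\,dz\qquad\text{along }\p\Omega(t).
\end{equation}

Let $I_j$ be the modified Bessel functions. For $R>0$ and $c\in\R$, a solution of \eqref{cplx} in the whole plane is
\begin{equation}\label{radial}
F_*=c\,\frac{I_0(\kappa|z|)}{I_0(\kappa R)},\qquad u_*=2\bp F_*,\qquad\text{for which}\quad 2\nu\bp u_*=(1-\beta)\,c\,\frac{I_2(\kappa|z|)}{I_0(\kappa R)}\,\frac z{\bar z}.
\end{equation}
Put $m=I_2(\kappa R)/I_0(\kappa R)\in(0,1)$. Condition \eqref{cplxbc} holds on $|z|=R$ when $c$ equals
\[
F_R=\frac{P}{\beta+(1-\beta)m}.
\]
We denote by $V$ and $p_R$ the speed and the pressure at the boundary of this disc, and we introduce a rate $\lambda$:
\begin{equation}\label{Vlambda}
V=\frac{R(F_R-P)}{2\nu}=\kappa F_R\frac{I_1(\kappa R)}{I_0(\kappa R)},\qquad p_R=P-\beta F_R=(1-\beta)mF_R,\qquad
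\lambda=\frac{p_R}{\nu\beta}=\alpha P-\frac{2V}{R}.
\end{equation}
The functions $V(R)$ and $\lambda(R)$ are continuous and positive, and they tend to $\kappa P$ and $\alpha P$ at infinity. Hence they lie between two positive constants for $R\ge R_0/2$.

\subsection{The velocity of a rippled disc}

Let $N\ge5$, $w=\zeta^N$ and $\rho\in[10,20]$. We denote by $\cW$ the Banach algebra of Laurent series $g=\sum_{j\in\mathbb Z}g_jw^j$ with real coefficients and $\|g\|<\infty$, where
\[
\|g\|=\sum|g_j|\rho^{|j|},\qquad\|g\|_1=\sum(1+|j|)|g_j|\rho^{|j|}.
\]
On the unit circle $\bar g=\sum g_jw^{-j}$. We write $[g]_+$, $[g]_0$, $[g]_-$ for the parts with $j>0$, $j=0$, $j<0$, and $\cW_\pm=[\cW]_\pm$. We also set
\[
Jg=\sum\frac{g_j}{j+1/N}\,w^j,\qquad\text{so that}\quad\frac{d}{d\zeta}\Big(\frac\zeta N\,Jg\Big)=g .
\]
We have $\|J^{-1}g\|\le\|g\|_1$, and $\|Jg\|_1\le4\|g\|$ when $g_0=0$. The domains are parametrized by $R\ge R_0/2$ and $b\in\cW_+$ through
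\begin{equation}\label{f}
f(\zeta)=R\zeta\Big(1+\frac aN\Big),\qquad a=Jb,\qquad f'=R(1+b),\qquad\|b\|\le2\rho .
\end{equation}
For $g,h\in\cW_+$ we define
\[
Q(g,h)=J^{-1}[\bar g\,Jh]_+=\sum_{j,l\ge1}\frac{j+1/N}{j+l+1/N}\,g_l\,h_{j+l}\,w^j,\qquad\mu(b)=b+Q(b,b).
\]
From this formula,
\begin{equation}\label{Q}
\|Q(g,h)\|\le\rho^{-2}\|g\|\,\|h\|,\qquad\|Q(g,h)\|_1\le\rho^{-2}\|g\|\,\|h\|_1,\qquad Q(g,w)=0 .
\end{equation}
Since $\rho^{-2}\|b\|\le1/5$, the differential $\dmu=I+Q(b,\cdot)+Q(\cdot,b)$ is within $2/5$ of the identity, and it is invertible on $\cW_+$.

\begin{lemma}[Boundary velocity]\label{lem:vel}
There is $\delta_0>0$ such that, if $\delta:=R^2/N\le\delta_0$, one can associate with \eqref{f} a series $Y(R,b)\in\cW$, continuous in $(R,b)$ and independent of $\rho$, such that
\begin{equation}\label{Y}
\frac{Y}{2\nu}=\frac VR\,(1+b)+\lambda\,\dmu^{-1}\mu(b)+O(\delta\|b\|)\qquad\text{in }\cW,
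\end{equation}
and with the following property. If $f$ is injective and $f'\ne0$ on $\overline\DD$, then the solution of \eqref{cplx}--\eqref{cplxbc} in $f(\DD)$ is real analytic up to the boundary, and on the unit circle
\begin{equation}\label{uY}
2\nu\,u\circ f=\frac{R\zeta}{N}\,JY,\qquad(F\circ f-P)(1+b)=Y .
\end{equation}
\end{lemma}

It is essential that $Y$ is defined, and satisfies \eqref{Y}, even when $f'$ vanishes in $\overline\DD$.

\begin{proof}
{\bf 1st step. A system without denominators.} In this proof $\p$ and $\bp$ act on $\zeta$. Suppose first that $f$ is injective and $f'\neq0$ on $\overline\DD$. With $F_*,u_*$ as in \eqref{radial} and $c$ unknown, we look for
\begin{equation}\label{ansatz}
F\circ f=F_*\circ f+\frac{E}{1+b},\qquad u\circ f=u_*\circ f+\frac{R}{2\nu}\,\frac{U}{1+\bar b}.
\end{equation}
The system \eqref{cplx} is real linear, and it becomes
\begin{equation}\label{EU}
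\bp E=\frac{R^2}{4\nu}(1+b)U,\qquad \p U=LE:=\Big(1-\frac\beta2\Big)(1+\bar b)E-\frac\beta2(1+b)\bar E .
\end{equation}
On the unit circle we set
\[
\Phi_0=\frac{I_0(\kappa|f|)}{I_0(\kappa R)},\qquad\Phi_2=\frac{I_2(\kappa|f|)}{I_0(\kappa R)}\,\frac{f}{\zeta^2\bar f}.
\]
There $df=R(1+b)\,d\zeta$ and $d\bar f=-R\zeta^{-2}(1+\bar b)\,d\zeta$, so that
\[
2\nu\,du_*=(1-\beta)cR\,\big[\Phi_0(1+b)-\Phi_2(1+\bar b)\big]\,d\zeta .
\]
Condition \eqref{cplxbc} therefore reads $2\nu\,d(u-u_*)=RZ\,d\zeta$, with
\[
Z=E+(\beta c\,\Phi_0-P)(1+b)+(1-\beta)c\,\Phi_2(1+\bar b).
\]
When $E$ is a series in $w$ on the circle, it is satisfied as soon as
\begin{equation}\label{BC}
N\bar\zeta\,U=(1+\bar b)\,JZ\qquad\text{on }|\zeta|=1 .
\end{equation}
Equations \eqref{EU} and \eqref{BC} make sense for every $b$. We now solve them without any assumption on the zeros of $f'$.

\step{2nd step. The interior equations.} Following Vekua \cite{Vekua}, we treat \eqref{EU} as a Goursat problem in $(\zeta,\bar\zeta)$. We use double series $\sum c_{il}\zeta^i\bar\zeta^l$, $i,l\ge0$, with real coefficients and the algebra norm $\sum|c_{il}|\rho^{(i+l)/N}$. They are real analytic near $\overline\DD$. Let $\cA^0$ be the closed subspace spanned by the monomials with $i\equiv l\pmod N$ and $\max(i,l)\ge N$. Let $\cA^1$ be spanned by those with $i\equiv l+1\pmod N$ and $\max(i-1,l+1)\ge N$. Restriction to the circle maps $\cA^0$ and $\bar\zeta\cA^1$ boundedly into $\cW$.

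Denote by $\p^{-1}$ and $\bp^{-1}$ the termwise primitives; they divide a monomial by $i+1$ and by $l+1$ respectively. The operator $L$ is bounded on $\cA^0$, multiplication by $1+b$ is bounded on $\cA^1$, and $\p^{-1}:\cA^0\to\cA^1$, $\bp^{-1}:\cA^1\to\cA^0$ are bounded. Given $e\in\cW_+$ and $q=\sum_{j\ge1}q_{-j}w^{-j}\in\cW_-$, we solve \eqref{EU} in the form
\[
U=\sum_{j\ge1}q_{-j}\bar\zeta^{\,jN-1}+\p^{-1}LE,\qquad E=e+\frac{R^2}{4\nu}\,\bp^{-1}\big[(1+b)U\big].
\]
Multiplication by $1+b$ does not change the exponent $l$, and $(i+1)(l+1)\ge N$ for the monomials of $\cA^0$. Hence $\bp^{-1}(1+b)\p^{-1}L$ has norm $O(1/N)$ on $\cA^0$. The terms coming from $q$ also gain a factor $1/N$ under $\bp^{-1}$. For $\delta$ small, a Neumann series gives a unique $E\in\cA^0$, linear in $(e,q)$, with
\begin{equation}\label{Ee}
\|E-e\|_{\cA^0}\le C\delta(\|e\|+\|q\|).
\end{equation}
On the circle we have $\bar\zeta U=q+\bar\zeta\p^{-1}LE$, and a direct computation gives
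\begin{equation}\label{Le}
N\bar\zeta\,\p^{-1}Le=\Big(1-\frac\beta2\Big)(1+\bar b)Je-\frac\beta2(N+a)\bar e .
\end{equation}
A monomial of $\cA^0$ contributes to a mode $j\ge0$ only if $i\ge N\max(1,j)$. Therefore
\begin{equation}\label{gain}
\big\|[N\bar\zeta\p^{-1}A]_0+[N\bar\zeta\p^{-1}A]_+\big\|_1\le C\|A\|_{\cA^0}\qquad\text{for }A\in\cA^0 .
\end{equation}

\step{3rd step. The boundary condition.} The functions $\Phi_0$ and $\Phi_2$ are power series with nonnegative coefficients in $1+a/N$ and $1+\bar a/N$. Using $I_0'\le I_0$ and $I_2'\le I_0$, we find
\begin{equation}\label{Phi}
\|\Phi_0-1\|+\|\Phi_2-m\|\le2\big(e^{\kappa R\|a\|/N}-1\big)\le C\delta\|b\| .
\end{equation}
We write $c=F_R+c'$ and we add one unknown $y\in\R$. Then \eqref{BC} is equivalent to
\begin{equation}\label{BC2}
[Z]_0=\frac yN,\qquad N\bar\zeta U=(1+\bar b)\big(y+J[Z]_++J[Z]_-\big).
\end{equation}
This is an affine system for $x=(c',y,e,q)\in\R^2\times\cW_+\times\cW_-$. We denote by $\mathcal R$ any sum of a linear function of $x$ of norm $O(\delta)$ and of a term independent of $x$ of size $O(\delta\|b\|)$. Notice that $1/N\le C\delta$. By \eqref{Vlambda}, \eqref{Ee} and \eqref{Phi},
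\[
Z=e+p_R(\bar b-b)+c'\big(\beta(1+b)+(1-\beta)m(1+\bar b)\big)+\mathcal R .
\]
We insert this expression and \eqref{Le} in \eqref{BC2}. The product of $1+\bar b$ with an element of $\cW_-$ has only negative modes. Hence the nonnegative modes of the second equation are those of
\[
\frac\beta2\big((1+\bar b)Je+a\bar e\big)+y=(p_R-\beta c')(1+\bar b)a+\mathcal R .
\]
Here the remainder is controlled in the norm $\|\cdot\|_1$, thanks to \eqref{gain} and \eqref{Q}. We may thus apply $J^{-1}$ to the positive modes. We divide the negative modes by $N$. The system \eqref{BC2} becomes
\begin{align*}
\big(\beta+(1-\beta)m\big)c'&=\mathcal R,\\
\tfrac\beta2\,\dmu e+\beta c'\mu(b)&=p_R\,\mu(b)+\mathcal R,\\
y+\tfrac\beta2[\bar bJe+a\bar e]_0+\beta c'[\bar ba]_0&=p_R[\bar ba]_0+\mathcal R,\\
q-\tfrac\beta2\bar e&=\mathcal R .
\end{align*}
The left-hand side is triangular in $(c',e,y,q)$, and its inverse is bounded uniformly in $N,R,\rho,b$. For $\delta_0$ small there is a unique solution. It satisfies $\|x\|\le C\|b\|$ and
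\begin{equation}\label{ce}
c'=O(\delta\|b\|),\qquad e=\frac{2p_R}\beta\,\dmu^{-1}\mu(b)+O(\delta\|b\|).
\end{equation}
All the operators depend continuously on $(R,b)$, and so does the solution. By uniqueness it does not depend on $\rho$.

\step{4th step. Conclusion.} We define $Y=(c\,\Phi_0-P)(1+b)+E$ on the circle. Then \eqref{Y} follows from \eqref{Vlambda}, \eqref{Ee}, \eqref{Phi} and \eqref{ce}. If $f$ is injective and $f'\ne0$ on $\overline\DD$, then \eqref{ansatz} solves \eqref{cplx}--\eqref{cplxbc}, and it is the only solution by Lemma~\ref{lem:lame}. The second relation in \eqref{uY} is the definition of $Y$. The first one follows by integrating $2\nu\,du=RY\,d\zeta$, because $u\circ f$ contains only powers $\zeta^{1+jN}$.
\end{proof}

\subsection{Evolution of the ripple}

We need to move $f$ so that it remains holomorphic and $\p_tf-u\circ f$ is tangent to the boundary. The map $\psi\mapsto[\bar b\psi]_+$ has norm at most $1/5$ on $\cW_+$ for both norms. Thus there is a unique $\psi\in\cW_+$ such that
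\[
[(1+\bar b)\psi]_+=\overline{[JY]_-},\qquad\text{and}\quad\|\psi\|_1\le C\|[Y]_-\|\le C\delta\|b\|
\]
by \eqref{Y}. With this choice $JY+(\psi-\bar\psi)(1+b)$ has no negative modes, and we consider the equation
\begin{equation}\label{ft}
\p_tf=\frac{R\zeta}{2\nu N}\Big(JY+(\psi-\bar\psi)(1+b)\Big).
\end{equation}
Differentiating in $\zeta$, it is equivalent to
\begin{equation}\label{fpt}
\p_t\big(R(1+b)\big)=\frac R{2\nu}\Big(Y+J^{-1}\big((\psi-\bar\psi)(1+b)\big)\Big).
\end{equation}
The last term is $O(\delta\|b\|_1)$ in $\cW$, and its zero mode is $O(\delta\|b\|)$. Separating the modes and using \eqref{Y}, we obtain
\begin{equation}\label{ODE}
\frac{\dot R}R=\frac VR+O(\delta\|b\|),\qquad\dot b=\lambda\,\dmu^{-1}\mu(b)+r(R,b),\qquad\|r(R,b)\|\le C\delta\|b\|_1 .
\end{equation}

\begin{lemma}[Growth of the ripple]\label{lem:evol}
Let $N$ be large and $e^{-N^{1/4}}\le\varepsilon\le\frac12$. Equation \eqref{ft}, with $R(0)=R_0$ and $b(0)=\varepsilon w$, has a $C^1$ solution for $\rho=12$ on an interval $[0,T_1]$, with $T_1\le C|\log\varepsilon|$ and $R_0\le R(t)\le R_0+Ct$. The function $s(t)=\varepsilon\exp\int_0^t\lambda(R)$ satisfies $s(T_1)=\frac32$, and on $[0,T_1]$
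\begin{equation}\label{asym}
b=s\,\big(w+O(N^{-1/4})\big),\qquad\dmu^{-1}\mu(b)=s\,\big(w+O(N^{-1/4})\big),\qquad\dot b=\lambda s\,\big(w+O(N^{-1/4})\big).
\end{equation}
\end{lemma}

\begin{proof}
The remainder $r$ loses one derivative. We absorb this loss by letting $\rho$ decrease, as in the abstract Cauchy--Kowalevski theorem \cite{Nishida}.

\step{1st step. Approximate solutions.} We take for $b$ a polynomial of degree at most $M$, and we truncate $r$ at this degree in \eqref{ODE}. The maps $\mu$, $\dmu$ and $\dmu^{-1}$ preserve such polynomials, so this is a finite dimensional system. We set $\rho(t)=20\exp(-C_1\delta_Nt)$ with $\delta_N=C_2^2N^{-1/2}$, the constants being chosen below. We follow a solution as long as
\[
s\le\tfrac32,\qquad R_0/2\le R\le C_2N^{1/4},\qquad\|b\|\le2\rho(t),\qquad\rho(t)\ge18,
\]
where the norms are those of $\rho(t)$. We show that the first condition is the one which stops the solution.

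Since $\lambda$ is bounded from below, $t\le C|\log\varepsilon|\le CN^{1/4}$. Since $\dot R=V+O(R^3/N)$, for $N$ large we have $0<\dot R\le2\sup V$. We can thus fix $C_2$, independently of $N$, so that the bounds on $R$ are not reached. Then $\delta\le\delta_N$ and $\delta_Nt\le CN^{-1/4}$.

\step{2nd step. The main estimate.} By \eqref{Q} we have $\|b\|_1\le\frac54\|\mu(b)\|_1$. Hence \eqref{ODE} gives, for a constant $C_1$ independent of $N$ and $M$,
\[
\Big\|\frac d{dt}\mu(b)-\lambda\mu(b)\Big\|\le C_1\delta_N\|\mu(b)\|_1 .
\]
Write $\mu(b)=s(w+g)$. Then $g(0)=0$ because $\mu(\varepsilon w)=\varepsilon w$, and $\|\dot g\|\le C_1\delta_N(40+\|g\|_1)$. Taking into account the variation of $\rho$, we find
\[
\frac d{dt}\|g\|\le C_1\delta_N(40+\|g\|_1)-C_1\delta_N\sum_jj|g_j|\rho^j=C_1\delta_N(40+\|g\|).
\]
Therefore $\|g\|\le CN^{-1/4}$, and also $\rho(t)\ge19$ for $N$ large. Since $Q(b,w)=0$, we have $\mu(b)-sw=(I+Q(b,\cdot))(b-sw)$. This yields $\|b-sw\|\le CsN^{-1/4}$, and in particular $\|b\|<2\rho$. The solution thus exists until $s=\frac32$.

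\step{3rd step. Passage to the limit.} Uniformly in $M$, $b$ is bounded for $\rho=18$ and $\dot b$ is bounded for $\rho=16$. The embeddings between these spaces are compact, and the right-hand side of \eqref{ODE} is continuous from $\rho=14$ to $\rho=12$. As $M\to\infty$, a subsequence converges to a solution which satisfies the first estimate of \eqref{asym} for $\rho=18$. The second estimate follows from $\dmu(sw)=sw+Q(sw,b-sw)$, and the third one from \eqref{ODE}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cusp}}

We use the solution of Lemma~\ref{lem:evol}, with $N$ large.

\step{1st step. The singular time.} Let $\Theta(t)=1+b(-1,t)$ be the value of $f'/R$ at the points where $\zeta^N=-1$. We have $\Theta(0)\ge\frac12$ and, by \eqref{asym}, $\dot\Theta<0$ and $\Theta(T_1)<0$. Hence $\Theta$ vanishes at a single time $T$, and $s(T)=1+O(N^{-1/4})$. By \eqref{Vlambda} and \eqref{ODE},
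\[
\log\frac{s(T)}\varepsilon=\alpha PT-2\log\frac{R(T)}{R_0}+O(N^{-1/4}).
\]
Together with $R_0\le R(T)\le R_0+C|\log\varepsilon|$, this gives \eqref{time}.

\step{2nd step. Before $T$, $f$ describes the classical solution.} For $w=e^{i\varphi}$ we have $|\cos j\varphi-(-1)^j|\le j^2(1+\cos\varphi)$ and $|\sin j\varphi|\le j|\sin\varphi|$. With \eqref{asym}, we deduce for $t\le T$ that
\begin{equation}\label{lower}
\re(1+b)\ge\Theta+\frac s2(1+\cos\varphi),\qquad|1+b|\ge\frac s2\,|1+w| .
\end{equation}
By the minimum principle, $\re f'>0$ in $\DD$. The same holds on the circle, except at the $N$ points $\zeta^N=-1$ when $t=T$. Integrating $f'$ along chords, we see that $f(\cdot,t)$ is injective on $\overline\DD$ for all $t\le T$.

For $t<T$, Lemma~\ref{lem:vel} gives the velocity in $\Omega(t)=f(\DD,t)$. By \eqref{uY} and \eqref{ft}, the vector field $v=(u\circ f-\p_tf)/f'$ equals $-\zeta(\psi-\bar\psi)/(2\nu N)$ on the circle, so it is tangent to the circle. It is smooth on $\overline\DD$, with derivatives continuous in time, by \eqref{ansatz}. If $\Psi_t$ is its flow, then $X(t)=f(\cdot,t)\circ\Psi_t\circ(f^0)^{-1}$ is a classical solution on $[0,T)$. It is the only one by Lemma~\ref{lem:lame}.

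\step{3rd step. The cusps.} Let $\zeta_0^N=-1$ and $B_l=\sum_j(-1)^jj^lb_j$ for $l=1,2$. At time $T$ we have $B_l=-1+O(N^{-1/4})$ and, as $\varphi\to0$,
\[
\bar\zeta_0\,\big(f(\zeta_0e^{i\varphi},T)-f(\zeta_0,T)\big)=-\frac{RNB_1}2\,\varphi^2-\frac{iR}3\Big(NB_1+\frac{N^2B_2}2\Big)\varphi^3+O(\varphi^4).
\]
The coefficients of $\varphi^2$ and of $i\varphi^3$ are positive. This is an ordinary cusp, whose two branches leave in the outward radial direction. For $t<T$, the curvature at $z(t)=f(\zeta_0,t)$ is
\[
\frac1{|f'|}\re\Big(1+\frac{\zeta f''}{f'}\Big)=\frac1{R\Theta}\Big(1+\frac{NB_1}\Theta\Big).
\]
Since $\Theta(t)\sim|\dot\Theta(T)|(T-t)$, it is equivalent to $-c(T-t)^{-2}$. In particular $T$ is the maximal time of existence.

\step{4th step. Blow-up of the pressure.} The function $\psi-\bar\psi$ vanishes at $w=-1$. Evaluating \eqref{fpt} at this point, we obtain $Y(-1)=2\nu\dot\Theta+O(\Theta)$. By \eqref{cplx} and \eqref{uY},
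\[
p(z(t),t)=-2\nu\beta\,\frac{\dot\Theta}\Theta+O(1)\sim\frac{2\nu\beta}{T-t}.
\]

\step{5th step. Lower bound on the pressure.} By \eqref{Y} and \eqref{asym}, $Y=(F_R-P)(1+b)+2\nu\lambda(b+h)$ with $\|h\|\le CsN^{-1/4}$. Since $\nu\beta\lambda=p_R$, the pressure on the boundary is
\begin{equation}\label{pbd}
p=p_R\Big(2\re\frac{1-h}{1+b}-1\Big).
\end{equation}
By \eqref{lower}, replacing $h$ by the real number $h(-1)$ changes this expression by $O(N^{-1/4})$. Next, $|b(e^{i\varphi})|^2$ is even about $\varphi=\pi$, and its second derivative is $O(s^2N^{-1/4})$. As $|b(-1)|\le1$, we get from \eqref{lower} that $|b|^2\le1+CN^{-1/4}|1+b|^2$. Hence
\[
2\re\frac1{1+b}=1+\frac{1-|b|^2}{|1+b|^2}\ge1-CN^{-1/4},
\]
and $p\ge-CN^{-1/4}$ on $\p\Omega(t)$. By \eqref{cplx} we have $\Delta(P-p)=\kappa^2(P-p)$, so the maximum principle gives the same bound in $\Omega(t)$. At $t=0$, \eqref{pbd} gives $p=p_R+O(\varepsilon)$ on the boundary, with $p_R\le(1-\beta)P$. Thus $p(\cdot,0)<P$ for small $\varepsilon$, again by the maximum principle.

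It remains to return to $\xi\ge0$ through \eqref{reduce}. The rate $\alpha P$ becomes $G(0)/(1+\alpha\xi)$, and the 4th step becomes \eqref{prate}. If $\xi>0$ and $N$ is large, then $(1+\alpha\xi)p\ge\alpha\xi P_M-CN^{-1/4}>0$. This concludes the proof. \qed

\section{Proof of the incompressible limit}\label{sec:limit}

We prove Theorem~\ref{th:limit} in Lagrangian coordinates. For $X\in\cX$ and $q\in C^{1,\gamma}(\overline{\Omega^0})$, let $v$ solve \eqref{lame} in $X(\Omega^0)$ with $\chi=\xi$ and datum $q\circ X^{-1}$. We set $\mathcal U(X)q=v\circ X$ and $\mathcal T(X)q=(\dv v)\circ X$. By Lemma~\ref{lem:lame}, these bounded operators depend smoothly on $X$. With $q_k=p_k\circ X_k$, the system \eqref{comp}--\eqref{compbc} is the differential equation
\[
\dot X_k=\mathcal U(X_k)q_k,\qquad\dot q_k=(k-1)\,q_k\big(\alpha P_M-(\alpha+\mathcal T(X_k))q_k\big).
\]

\step{1st step. Stability of the fast dynamics.} Let $\pi\in C^{1,\gamma}(\overline{\Omega^0})$ be positive. We claim that the spectrum of $\pi(\alpha+\mathcal T(X))$ on $C^{1,\gamma}(\overline{\Omega^0})$ lies in the open right half-plane. Indeed, let $\re\omega\ge0$, and identify functions with their transports by $X$. With $v=\mathcal U(X)z$, the equation $\omega z+\pi(\alpha+\mathcal T(X))z=h$ reads $z=(h-\pi\dv v)/(\omega+\alpha\pi)$. It is thus equivalent to \eqref{lame} with
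\[
\chi=\xi+\frac\pi{\omega+\alpha\pi},\qquad q=\frac h{\omega+\alpha\pi}.
\]
Since $\re\chi>0$, there is a unique solution, and the claim follows. In particular $\bar q(X)=\alpha P_M(\alpha+\mathcal T(X))^{-1}1$ is a smooth function of $X$. Problem \eqref{FS} reads $\dot X=\mathcal U(X)\bar q(X)$ and $p\circ X=\bar q(X)$.

The operators $B(t)=\bar q(X(t))\,(\alpha+\mathcal T(X(t)))$, $0\le t\le T'$, form a compact family with spectra in the open right half-plane. Hence there is $\tau_0>0$ such that $\|e^{-\tau_0B(t)}\|\le\frac14$ for all $t$.

\step{2nd step. Convergence.} The difference $z_k=q_k-\bar q(X_k)$ satisfies $z_k(0)=0$ and
\[
\dot z_k=-(k-1)B_k(t)z_k-D\bar q(X_k)\dot X_k,\qquad B_k=q_k(\alpha+\mathcal T(X_k)).
\]
As long as $\|X_k-X\|_{C^{2,\gamma}}+\|z_k\|_{C^{1,\gamma}}\le\eta$, with $\eta$ small, the last term is bounded and $\|B_k-B\|\le C\eta$. On a time interval of length $\tau_0/(k-1)$, the operator $B$ varies by $O(1/k)$. For $\eta$ small and $k$ large, the evolution operator of $-(k-1)B_k$ is then uniformly bounded on such an interval, and its norm over the whole interval is at most $\frac12$. Duhamel's formula gives $\|z_k\|_{C^{1,\gamma}}\le C/k$. Consequently $\dot X_k=\mathcal U(X_k)\bar q(X_k)+O(1/k)$, and Gronwall's lemma gives $\|X_k-X\|_{C^{2,\gamma}}\le C/k$. For $k$ large the threshold $\eta$ is never reached. The solution thus exists on $[0,T']$, $q_k$ stays positive, and the estimate holds. \qed

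\section{Proof of the global regularity with a viscous exterior}\label{sec:reg}

Let $K$ be the fundamental solution of $-\nu\Delta+1$, and consider a solution of \eqref{PV}. We have $W=K\star(A\mathbf 1_{\Omega(t)})$ with $A=H(W)$. Since $\nabla K\in L^1$ and $0<H'<1$, the function $A$ is bounded and Lipschitz in $x$, uniformly in time. We regard it as given. For any measurable set $\Omega$ we define
\[
v[\Omega](t)=-\nabla K\star\big(A(t)\mathbf 1_\Omega\big).
\]
These fields are uniformly bounded, and they have the modulus of continuity $C\omega$, where $\omega(h)=h\log(2+1/h)$. In particular $Y_t$ is a homeomorphism of $\R^d$.

For $0<r\le1$, we call a bounded open set \emph{$r$-regular} if the following holds at each boundary point. In suitable orthonormal coordinates centered there, the set coincides in $B_r$ with $\{y_d<\phi(y')\}$, where $\phi(0)=0$, $\nabla\phi(0)=0$ and $r^\gamma[\nabla\phi]_\gamma\le1/10$. The set $\Omega^0$ is $r_0$-regular for some $r_0$. We write $\ell(r)=1+|\log r|$.

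\begin{lemma}\label{lem:schauder}
If $\Omega$ is $r$-regular, then $v=v[\Omega](t)$ satisfies $\|\nabla v\|_{L^\infty(\R^d)}+r^\gamma[\nabla v]_{\gamma,\overline\Omega}\le C\ell(r)$.
\end{lemma}

\begin{proof}
Let $x_0\in\p\Omega$ and $\tilde v(y)=(v(x_0+ry)-v(x_0))/r$. The modulus of continuity gives $|\tilde v|\le C\ell(r)$ in $B_1$. Moreover $\nu\Delta v=\nabla\big(A\mathbf 1_\Omega-K\star(A\mathbf 1_\Omega)\big)$. Hence $\Delta\tilde v$ is the sum of a bounded function and of a measure $h\,d\mathcal H^{d-1}$ on the rescaled boundary $\Gamma$. The graph $\Gamma$ is bounded in $C^{1,\gamma}$ and $h$ is bounded in $C^\gamma$, uniformly in $r$.

We use the Schauder estimate for this transmission problem \cite{CSS}: a bounded solution of $\Delta w=h\,d\mathcal H^{d-1}|_\Gamma$ in $B_1$ is $C^{1,\gamma}$ up to $\Gamma$ on both sides in $B_{1/2}$, with norm at most $C(\|w\|_\infty+\|h\|_{C^\gamma})$. The bounded part of $\Delta\tilde v$ contributes a term bounded in $C^{1,\gamma}$. At distance at least $r/4$ from $\p\Omega$ we use interior estimates in the same way. Finally, pairs of points at distance at least $r/8$ are controlled by $\|\nabla v\|_\infty$.
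\end{proof}

We also need a consequence of the implicit function theorem, applied after scaling to $r=1$. There are $\eta,\vartheta\in(0,\frac12)$, depending only on $d$ and $\gamma$, such that if $\Omega$ is $r$-regular and $X:\R^d\to\R^d$ satisfies
\begin{equation}\label{near}
\Lip(X-\mathrm{id})\le\eta,\qquad r^\gamma[\nabla X]_{\gamma,\overline\Omega}\le\eta,
\end{equation}
then $X$ is a homeomorphism and $X(\Omega)$ is $\vartheta r$-regular.

\begin{proof}[Proof of Theorem~\ref{th:reg}]
{\bf 1st step. A discrete flow.} For a time step $\tau>0$ we set $X_0=\mathrm{id}$ and
\[
\Omega_n=X_n(\Omega^0),\qquad w_n=\int_{n\tau}^{(n+1)\tau}v[\Omega_n](t)\,dt,\qquad X_{n+1}=(\mathrm{id}+w_n)\circ X_n .
\]
Assume that $\Omega_m$ is $r$-regular, and let $X_{m,n}$ be the composition of the steps from $m$ to $n$. As long as $X_{m,n}$ satisfies \eqref{near} on $\Omega_m$, the set $\Omega_n$ is $\vartheta r$-regular. By Lemma~\ref{lem:schauder} and the chain rule, the next step then increases each of the two quantities in \eqref{near} by at most $C\tau\ell(r)$. Hence \eqref{near} holds for $(n-m)\tau\le c/\ell(r)$.

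We repeat this argument with $r_j=\vartheta^jr_0$. Since $\ell(r_j)\le C(1+j)$, the $j$th stage lasts at least $c/(1+j)-\tau$. The harmonic series diverges, so that a given time $T$ is reached after at most $Ce^{CT}$ stages when $\tau$ is small. Consequently, for $n\tau\le T$, the sets $\Omega_n$ are $r_T$-regular with $r_T=\exp(-Ce^{CT})$. The maps $X_n$ are bi-Lipschitz on $\R^d$ and bounded in $C^{1,\gamma}(\overline{\Omega^0})$, uniformly in $\tau$.

\step{2nd step. Convergence to the given flow.} Let $e_n=\|X_n-Y_{n\tau}\|_\infty+C\tau$, with $C$ a bound on the velocities, and let $n\tau\le t\le(n+1)\tau$. Both $X_n$ and $Y_t$ are bijections, at distance at most $e_n$. Therefore the symmetric difference of $\Omega_n$ and $\Omega(t)$ lies within distance $e_n$ of $\p\Omega_n$. By $r_T$-regularity, this layer meets any ball of radius $h$ in a set of measure at most $C_T\min(h^d,e_nh^{d-1})$. Since $|\nabla K(x)|\le C|x|^{1-d}e^{-c|x|}$, a dyadic decomposition gives
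\[
\|v[\Omega_n](t)+\nabla W(t)\|_\infty\le C_T\,\omega(e_n).
\]
Using also the modulus of continuity of $\nabla W$, we get $e_{n+1}\le e_n+C_T\tau\omega(e_n)$, with $e_0=C\tau$. By Osgood's lemma, $\max_{n\tau\le T}e_n\to0$ as $\tau\to0$.

The flow $Y_t$ thus inherits the bounds on $X_n$. Passing to the limit in the local graphs, we see that $\Omega(t)$ is $\frac12r_t$-regular. Lemma~\ref{lem:schauder} then gives $\|D^2W(t)\|_\infty\le Ce^{Ct}$.
\end{proof}

\section{One dimensional traveling waves}\label{sec:tw}

Planar fronts illustrate the difference between the two models. The linearizations in this section are formal and are not used in the proofs. We take $d=2$, $\alpha=1$, $\xi=0$, and the tumor occupies $\{x<0\}$ in the moving frame.

For \eqref{FS}, the traveling wave and its speed $\sigma$ are
\[
u(x)=\sigma e^{x/\sqrt{1+\nu}},\qquad p=P_M-u',\qquad\sigma=\frac{P_M}{\sqrt{1+\nu}} .
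\]
At the front $\Sigma_{xx}=0$, while $\Sigma_{yy}=-2\nu P_M/(1+\nu)$ is compressive. A ripple of short wavelength is amplified at the rate $u'(0)$ by the base flow. It also tilts the compressed surface, and the flow which cancels the resulting shear adds the rate $|\Sigma_{yy}|/2$. The total is
\[
\frac{P_M}{1+\nu}+\frac{\nu P_M}{1+\nu}=G(0),
\]
in agreement with \eqref{time}. It does not depend on $\nu$. Viscosity only sets the wavelength below which this rate applies.

For \eqref{PV}, the wave computed in \cite{PV} has speed $\sigma=P_M/(\sqrt\nu+\sqrt{1+\nu})$. The strain rate is $\sigma/\sqrt{1+\nu}$ behind the front and $-\sigma/\sqrt\nu$ ahead of it. A short ripple feels the average of these two values, which is negative. The compression of the viscous exterior is what flattens the front.

\section{Conclusion}

The Brinkman model in the whole space has a regular free boundary for all times. When viscosity is confined to the tumor, the stiff pressure limit gives the stress-free problem \eqref{FS}, and there it destabilizes the growth. Perturbations of a disc which are as small as one wishes in $C^\infty$ lead to cusps and to an infinite pressure. The choice between the two viscous laws is therefore a real modeling decision. Likewise, the stability of Hele-Shaw growth does not persist under a small viscosity between cells.

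Theorem~\ref{th:cusp} has limitations. It concerns planar tumors, an affine growth law and symmetric data. The cylinders $\Omega(t)\times\R$ give singular solutions in dimension three, after a change of $\xi$, but we do not treat spheroids. We do not know whether breakdown is generic among smooth data. The solution of \eqref{ft} continues after $T$ but no longer describes a domain, and a physical continuation would have to include self-contact along the creases. Finally, it would be interesting to know whether surface tension, or a positive but smaller viscosity in the host tissue, prevents the singularity.

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.
\bibitem{AT} R. J. Asaro, W. A. Tiller, Interface morphology development during stress corrosion cracking I, \emph{Metall. Trans.} 3 (1972), 1789--1796.
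\bibitem{BC} A. Bertozzi, P. Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.
\bibitem{BGLV} A. Bertozzi, J. Garnett, T. Laurent, J. Verdera, The regularity of the boundary of a multidimensional aggregation patch, \emph{SIAM J. Math. Anal.} 48 (2016), 3789--3819.
\bibitem{BDGE} T. B\"uscher, A. L. Diez, G. Gompper, J. Elgeti, Instability and fingering of interfaces in growing tissue, arXiv:2003.04601.
\bibitem{CSS} L. Caffarelli, M. Soria-Carro, P. R. Stinga, Regularity for $C^{1,\alpha}$ interface transmission problems, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 265--294.
\bibitem{CMOV} J. C. Cantero, J. Mateu, J. Orobitg, J. Verdera, The regularity of the boundary of vortex patches for some non-linear transport equations, arXiv:2103.05356.
\bibitem{CCFGG} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, J. G\'omez-Serrano, Splash singularities for the free boundary Navier--Stokes equations, \emph{Ann. PDE} 5 (2019), art. 12.
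\bibitem{Chemin} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 26 (1993), 517--542.
\bibitem{CG} C.-H. Chiu, H. Gao, Stress singularities along a cycloid rough surface, \emph{Int. J. Solids Struct.} 30 (1993), 2983--3012.
\bibitem{CKM} C. Collins, I. Kim, S. Munoz, Space-time geometry of Hele-Shaw flow, arXiv:2608.16509.
\bibitem{CS} D. Coutand, S. Shkoller, On the splash singularity for the free-surface of a Navier--Stokes fluid, \emph{Ann. Inst. H. Poincar\'e C} 36 (2019), 475--503.
\bibitem{CHK} L. J. Cummings, S. D. Howison, J. R. King, Conserved quantities in Stokes flow with free surfaces, \emph{Phys. Fluids} 9 (1997), 477--480.
\bibitem{DJK} N. David, M. Jacobs, I. Kim, On the singular limit of Brinkman's law to Darcy's law, arXiv:2503.18870.
\bibitem{DPSV} T. D\k{e}biec, B. Perthame, M. Schmidtchen, N. Vauchelet, Incompressible limit for a two-species model with coupling through Brinkman's law in any dimension, \emph{J. Math. Pures Appl.} 145 (2021), 204--239.
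\bibitem{FZZ} Y. Feng, Y. Zhang, K. Zhou, Tumor boundary instability induced by pressure feedback, arXiv:2608.30796.
\bibitem{Friedman} A. Friedman, A free boundary problem for a coupled system of elliptic, hyperbolic, and Stokes equations modeling tumor growth, \emph{Interfaces Free Bound.} 8 (2006), 247--261.
\bibitem{HR} S. D. Howison, S. Richardson, Cusp development in free boundaries, and two-dimensional slow viscous flows, \emph{European J. Appl. Math.} 6 (1995), 441--454.
\bibitem{KT} I. Kim, O. Turanova, Uniform convergence for the incompressible limit of a tumor growth model, \emph{Ann. Inst. H. Poincar\'e C} 35 (2018), 1321--1354.
\bibitem{KV} J. R. King, C. Venkataraman, Free boundary problems for Stokes flow, with applications to the growth of biological tissues, \emph{Interfaces Free Bound.} 23 (2021), 433--458.
\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} 12 (1977), 629--633.
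\bibitem{PQV} B. Perthame, F. Quir\'os, J. L. V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 93--127.
\bibitem{PV} B. Perthame, N. Vauchelet, Incompressible limit of a mechanical model of tumour growth with viscosity, \emph{Phil. Trans. R. Soc. A} 373 (2015), 20140283; arXiv:1409.6007.
\bibitem{Ranft} J. Ranft, M. Basan, J. Elgeti, J.-F. Joanny, J. Prost, F. J\"ulicher, Fluidization of tissues by cell division and apoptosis, \emph{Proc. Natl. Acad. Sci. USA} 107 (2010), 20863--20868.
\bibitem{Tik} A. N. Tikhonov, Systems of differential equations containing small parameters in the derivatives, \emph{Mat. Sb.} 31 (1952), 575--586.
\bibitem{Vekua} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.
\bibitem{WS} J. J. Williamson, G. Salbreux, Stability and roughness of interfaces in mechanically regulated tissues, \emph{Phys. Rev. Lett.} 121 (2018), 238102.
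\end{thebibliography}

\end{document}
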